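\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{thma}{Theorem A}

\renewcommand{\S}{\mathcal{S}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\artanh}{\operatorname{artanh}}

\title[The Curvature Term in Injectivity Criteria]{The Curvature Term in Injectivity Criteria for Holomorphic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chuaqui, Duren and Osgood extended Nehari's univalence criterion to holomorphic curves $\phi:\D\to\C^n$ by adding to the Schwarzian a curvature term with coefficient $3/4$. We determine how far this coefficient can be lowered and, up to a constant in the exponent, how small the Schwarzian must then be. In each fixed dimension the curvature term can be dropped altogether.
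\end{abstract}

\maketitle

\section{Introduction}

A positive, even, continuous function $p$ on $(-1,1)$ is called a \emph{Nehari function} if
\[
q(x)=(1-x^2)^2p(x)
\]
is nonincreasing on $[0,1)$ and every nontrivial solution of $u''+pu=0$ has at most one zero. The standard examples are
\begin{equation}\label{eq:classical}
p(x)=\frac1{(1-x^2)^2}\,,\qquad p(x)=\frac2{1-x^2}\,,\qquad p(x)=\frac{\pi^2}4\,.
\end{equation}
Nehari \cite{nehari} showed that an analytic function in the unit disk $\D$ is univalent when its Schwarzian derivative is bounded in modulus by $2p(|z|)$.

By a \emph{holomorphic curve} we mean a holomorphic map $\phi:\D\to\C^n$ with $\phi'\ne0$. With $\sigma=\log|\phi'|$, its Schwarzian and its Gaussian curvature are
\[
\S\phi=2(\sigma_{zz}-\sigma_z^2)\,,\qquad K=-e^{-2\sigma}\Delta\sigma\le0\,,
\]
and we put $\|\S\phi\|=\sup_{\D}(1-|z|^2)^2|\S\phi(z)|$. The main theorem of Chuaqui, Duren and Osgood \cite{cdo} reads as follows.

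\begin{thma}
A holomorphic curve $\phi$ is injective if, for some Nehari function $p$,
\[
|\S\phi(z)|+\tfrac34|\phi'(z)|^2|K(z)|\le2p(|z|)\,,\qquad z\in\D\,.
\]
\end{thma}

We ask how much of the curvature term is needed. The number $3/4$ cannot be lowered with everything else unchanged, so the problem is to find the pairs $(M,t)$ for which
\begin{equation}\label{eq:criterion}
M|\S\phi(z)|+t\,|\phi'(z)|^2|K(z)|\le2p(|z|)\,,\qquad z\in\D\,,
\end{equation}
implies injectivity. Theorem A, applied with the given $p$, yields no pair with $t<3/4$, however large $M$ is. The answer involves the numbers
\begin{equation}\label{eq:delta}
\lambda=\lim_{x\to1}q(x)\,,\qquad
\delta=\delta(p,t)=\sup_{0\le x<1}\,(1-x)\Bigl(1-\frac{q(x)}{2t}\Bigr)\quad(t>0)\,.
\end{equation}
It is known that $0\le\lambda\le1$; see \cite[Section 6]{cdo}. Clearly $0\le\delta<1$, and $\delta>0$ exactly when $t>\lambda/2$. Throughout, $C$ and $c$ denote positive absolute constants, which may change from line to line. In particular they do not depend on $n$.

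\begin{theorem}\label{thm:main}
Let $p$ be a Nehari function and let $t>\lambda/2$. If a holomorphic curve satisfies
\[
t\,|\phi'(z)|^2|K(z)|\le2p(|z|)\quad\text{in }\D\qquad\text{and}\qquad\|\S\phi\|\le2e^{-C/\sqrt\delta}\,,
\]
then it is injective. In particular, \eqref{eq:criterion} implies injectivity when $M=p(0)e^{C/\sqrt\delta}$.
\end{theorem}

Thus every $t>1/2$ can be used with every Nehari function, and every $t>0$ with the last two functions in \eqref{eq:classical}. For the three functions in \eqref{eq:classical} and $t\le3/4$, the number $\delta$ is comparable to $2t-1$, $t$ and $\sqrt t$. So if $\|\S\phi\|\le e^{-L}$ with $L>0$, then Theorem A remains true with $3/4$ replaced by
\[
\min\Bigl\{\frac34,\ \frac12+\frac C{L^2}\Bigr\}\,,\qquad
\min\Bigl\{\frac34,\ \frac C{L^2}\Bigr\}\,,\qquad
\min\Bigl\{\frac34,\ \frac C{L^4}\Bigr\}\,,
\]
respectively. Both the range of $t$ and the order of the exponent are best possible.

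\begin{theorem}\label{thm:sharp}
Let $p$ be a Nehari function that is nondecreasing on $[0,1)$. If $0\le t\le\lambda/2$, then for every $M$ some noninjective holomorphic curve satisfies \eqref{eq:criterion}. If $t>\lambda/2$ and $\delta\le c$, then some noninjective holomorphic curve satisfies \eqref{eq:criterion} with $M=p(0)e^{c/\sqrt\delta}$.
\end{theorem}

For the M\"obius invariant weight we can follow the best $M$ over the whole range, up to the endpoint $(M,t)=(1,3/4)$ given by Theorem A.

\begin{theorem}\label{thm:range}
Let $p(x)=(1-x^2)^{-2}$, and let $M(t)$ be the infimum of the $M$ for which \eqref{eq:criterion} implies injectivity in all dimensions. Then
\[
c\,\frac{(3-4t)^2}{\sqrt{2t-1}}\le\log M(t)\le C\,\frac{(3-4t)^2}{\sqrt{2t-1}}\,,\qquad\frac12<t<\frac34\,.
\]
\end{theorem}

The dimensions of the curves in Theorem \ref{thm:sharp} are unbounded. When $n$ is fixed, no hypothesis on the curvature is needed.

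\begin{theorem}\label{thm:dimension}
A holomorphic curve $\phi:\D\to\C^n$ with $\|\S\phi\|\le e^{-Cn}$ is injective. On the other hand, for all large $n$ there is a noninjective holomorphic curve in $\C^n$ with $|\S\phi|\le e^{-cn/\log n}$ throughout $\D$.
\end{theorem}

We have not been able to remove the factor $\log n$ between these two bounds, and we have not tried to compute the constants. Section \ref{sec:ahlfors} does contain a family of criteria with explicit constants, of which Theorem A is one member. Sections \ref{sec:metric} and \ref{sec:injectivity} prove Theorem \ref{thm:main} and the first half of Theorem \ref{thm:dimension}. All of the noninjective curves are constructed in Section \ref{sec:examples}.

\medskip

Theorem A was modeled on a criterion for minimal surfaces in $\mathbb R^3$ \cite{cdo-lift}. Stowe \cite{stowe} later found a general criterion for conformal immersions of Riemannian manifolds, which Chuaqui \cite{chuaqui} developed for minimal disks. These results keep the curvature term, and they amount to a Sturm comparison for Ahlfors' Schwarzian \cite{ahlfors} along real curves, as in the work of Chuaqui and Gevirtz \cite{cg}. Example 1 shows that Theorem \ref{thm:main} applies to surfaces on which no such comparison succeeds. We use instead Calabi's idea \cite{calabi} of continuing the metric analytically off the diagonal of $\D\times\D$. The first half of Theorem \ref{thm:dimension} rests on a quantitative form of his theorem that the hyperbolic metric is not induced by a curve in any $\C^n$. For planar harmonic mappings, with a different Schwarzian, Hern\'andez and Mart\'in \cite{hm} showed by compactness that a small Schwarzian norm alone gives univalence.

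\section{Ahlfors' Schwarzian and an Explicit Criterion}\label{sec:ahlfors}

We work with the two functions
\[
s_\phi(z)=(1-|z|^2)^2|\S\phi(z)|\,,\qquad
k_\phi(z)=(1-|z|^2)^2|\phi'|^2|K|=(1-|z|^2)^2\Delta\sigma\,.
\]
The chain rule $\S(\phi\circ g)=(\S\phi\circ g)(g')^2+\S g$ holds for locally injective analytic $g$. Hence $s_{\phi\circ T}=s_\phi\circ T$ and $k_{\phi\circ T}=k_\phi\circ T$ for every automorphism $T$ of $\D$. Neither function changes when $\phi$ is multiplied by a nonzero constant.

Let $\varphi$ be a smooth curve in $\mathbb R^m$ with speed $v=|\varphi'|>0$ and unit tangent $V$. By \cite{cg}, Ahlfors' Schwarzian can be written as
\begin{equation}\label{eq:S1}
S_1\varphi=(v'/v)'-\tfrac12(v'/v)^2+\tfrac12|V'|^2\,.
\end{equation}
For a holomorphic curve restricted to $(-1,1)$, Lemmas 1 and 2 of \cite{cdo} say that the curvature vector has a component of length $(|K|/2)^{1/2}$ normal to the surface, and that $S_1\phi=\Re\S\phi+\frac34|\phi'|^2|K|$. For $\varphi(\tau)=\phi(\tanh\tau)$ this gives, since $\S\tanh=-2$,
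\begin{equation}\label{eq:S1-bounds}
|V'|\ge\sqrt{k_\phi/2}\,,\qquad S_1\varphi\le s_\phi+\tfrac34k_\phi-2\,.
\end{equation}

The case $b=0$ of the next lemma is a form of the Chuaqui--Gevirtz theorem.

\begin{lemma}\label{lem:loop}
Suppose that $\varphi$ vanishes at the endpoints of a compact interval $I$ and nowhere else in $I$. Let $W=|\varphi|\,v^{-1/2}$. Then for every $b\ge0$,
\[
\int_I\Bigl\{W'^2-2\pi b\,|WW'|+\bigl(b|V'|-9b^2-\tfrac12S_1\varphi\bigr)W^2\Bigr\}\le0\,.
\]
\end{lemma}

\begin{proof}
In the interior of $I$ let $\rho=|\varphi|$, let $\varphi^\perp$ be the part of $\varphi$ orthogonal to $V$, and put $X=v\varphi^\perp/\rho^2$ and $N=V'+2X$. The angle $\alpha\in[0,\pi]$ between $\varphi$ and $V$ is locally Lipschitz, and
\[
\rho'=v\cos\alpha\,,\qquad\sin\alpha=\frac\rho v|X|\,,\qquad
(\cos\alpha)'=\frac\rho v\bigl(\langle V',X\rangle+|X|^2\bigr)\,.
\]
With $Y=v^{-1/2}$ we have $W''=\rho Y''+Y^{-1}(\cos\alpha)'$, so \eqref{eq:S1} yields
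\[
W''/W=-\tfrac12S_1\varphi+\tfrac14|N|^2\,.
\]
Where $X\ne0$ we have $\alpha'|X|=|X|^2-\langle N,X\rangle$. Thus $|X|\le\alpha'+|N|$, and
\[
|V'|\le2\alpha'+3|N|\,.
\]
Where $X=0$ the angle is $0$ or $\pi$, so $\alpha'$ vanishes if it exists, and the last inequality still holds. Therefore, almost everywhere,
\[
\tfrac14|N|^2\ge3b|N|-9b^2\ge b|V'|-9b^2-2b\alpha'\,.
\]
Insert this in the formula for $W''/W$, multiply by $W^2$, and integrate by parts. There are no boundary terms, since $W'$ is bounded and $W$ vanishes at the endpoints. The lemma follows because
\[
\int_I\alpha'W^2=-2\int_I(\alpha-\tfrac\pi2)WW'\le\pi\int_I|WW'|\,.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:explicit}
Let $p$ be a Nehari function, $0\le\theta\le1$ and $a\ge0$. A holomorphic curve is injective if
\[
s_\phi+\tfrac34k_\phi\le2(1-\theta)\,q(|z|)+\theta\bigl(2+a\sqrt{k_\phi}-19a^2\bigr)\qquad\text{in }\D\,.
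\]
\end{theorem}

Theorem A is the case $\theta=0$.

\begin{proof}
Suppose that two points have the same image. Following Nehari, choose an automorphism $T$ that maps $(-1,1)$ onto the hyperbolic geodesic through them, with $T(0)$ its point closest to the origin. Then $|T(x)|\ge|x|$, so $\phi\circ T$ satisfies the hypothesis on $(-1,1)$. After a translation, $\varphi(\tau)=\phi(T(\tanh\tau))$ has two consecutive zeros. Apply Lemma \ref{lem:loop} between them with $b=\theta a/\sqrt2$. By \eqref{eq:S1-bounds}, with $q=q(\tanh\tau)$,
\[
(1-\theta)\int_I\bigl\{W'^2+(1-q)W^2\bigr\}
+\theta\int_I\bigl\{W'^2-\sqrt2\,\pi a|WW'|+5a^2W^2\bigr\}\le0\,.
\]
The substitution $x=\tanh\tau$, $u=W\sech\tau$ turns the first integral into $\int(u'^2-pu^2)\,dx$. This is positive, because $u$ vanishes at the endpoints and no nontrivial solution of the associated equation has two zeros. The second integral is positive because $\pi^2<10$. This is a contradiction.
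\end{proof}

Now let $a=3-4t\in(0,1/31]$ and $M=(1-\frac{19}2a^2)^{-1}$. The concave function $2+a\sqrt k-19a^2-s-\frac34k$ is nonnegative at the three vertices of the triangle $s\ge0$, $k\ge0$, $Ms+tk\le2$. At the vertex $(0,2/t)$ this amounts to $\sqrt{2/t}\ge19a+1/(2t)$. Theorem \ref{thm:explicit} with $\theta=1$ therefore gives
\begin{equation}\label{eq:near34}
M(t)\le\bigl(1-\tfrac{19}2(3-4t)^2\bigr)^{-1}\,,\qquad0<3-4t\le\tfrac1{31}\,.
\end{equation}

\section{Small Schwarzians and Metrics of Constant Curvature}\label{sec:metric}

A metric with vanishing Schwarzian has constant curvature, and we need a stable version of this fact. Let $d$ be the hyperbolic distance, with $d(0,z)=\artanh|z|$. The first lemma adapts an estimate of Pommerenke \cite{pommerenke} for analytic functions.

\begin{lemma}\label{lem:order}
If $\|\S\phi\|\le1$, then $A(z)=(1-|z|^2)\sigma_z-\bar z$ satisfies $|A|\le3/2$.
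\end{lemma}

\begin{proof}
Passing to $\phi(rz)$ and letting $r\to1$, we may assume that $\sigma$ is smooth on $\overline\D$, so that $|A|=1$ on $\partial\D$. If $\max|A|>1$, the maximum is attained in $\D$. Since $|A|$ transforms under automorphisms as $s_\phi$ does, we may assume that it is attained at $0$. There
\[
0=\partial_z|A|^2=\bar A\bigl(A^2+\tfrac12\S\phi\bigr)+A(\sigma_{z\bar z}-1)\,.
\]
As $\sigma_{z\bar z}\ge0$, we get $|A|^2\le1+\frac12|\S\phi(0)|\le3/2$.
\end{proof}

It follows that $\log\bigl((1-|z|^2)|\phi'|\bigr)$ is $3$-Lipschitz and $\sigma$ is $5$-Lipschitz with respect to $d$. If $|\phi'(0)|=1$, then
\begin{equation}\label{eq:growth}
\tfrac16(1-|z|)\le|\phi'(z)|\le2(1-|z|)^{-3}\,.
\end{equation}
For a curve normalized in this way we write
\[
A=\sigma_z(0)\,,\qquad\beta=\tfrac14k_\phi(0)\,,\qquad\eta=e^{-\sigma}\,,\qquad\eta_0(z)=|1-Az|^2-\beta|z|^2\,.
\]

\begin{lemma}\label{lem:model}
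Suppose that $|\phi'(0)|=1$ and $\|\S\phi\|\le e^{-L}$ with $L\ge1$. Then $\beta\le C$. Moreover, $\eta-\eta_0$ and its derivatives of the first two orders are bounded by $Ce^{-L/2}(1-|z|)^{-4}$.
\end{lemma}

\begin{proof}
By \eqref{eq:growth} and Cauchy's estimates for the vector-valued function $\phi'$, the derivatives of $\sigma$ of order at most four are bounded by $C$ on $|z|\le1/2$. So $\beta\le C$, and on this disk $\S\phi$ has bounded second derivatives and modulus at most $2e^{-L}$. Difference quotients with step $\frac12e^{-L/2}$ give $|\nabla\S\phi(0)|\le Ce^{-L/2}$. By the Schwarz--Pick lemma, the same argument applies to a multiple of $\phi(z_0+(1-|z_0|)z)$. Hence
\[
|\nabla\S\phi(z_0)|\le Ce^{-L/2}(1-|z_0|)^{-3}\,,\qquad z_0\in\D\,.
\]
Now differentiate the identity $\eta_{zz}=-\frac12\eta\,\S\phi$, and use Lemma \ref{lem:order} and \eqref{eq:growth}. We find that $\eta_{zzz}$ and $\eta_{zz\bar z}$ are bounded by $Ce^{-L/2}(1-|z|)^{-4}$. Since $\eta$ is real, so are all of its third derivatives. The Taylor polynomial of $\eta$ of degree two at $0$ is $\eta_0-\frac12\Re\{\S\phi(0)z^2\}$, and Taylor's theorem finishes the proof.
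\end{proof}

\section{Polarization, Injectivity, and the Proofs of Theorems \ref{thm:main} and \ref{thm:dimension}}\label{sec:injectivity}

Keep the hypotheses of Lemma \ref{lem:model}, and let $\langle\cdot,\cdot\rangle$ now denote the Hermitian product on $\C^n$. The function
\[
D(z,w)=\langle\phi'(z),\phi'(\bar w)\rangle\bigl((1-Az)(1-\bar Aw)-\beta zw\bigr)^2-1
\]
is holomorphic in $\D\times\D$, and $D(z,\bar z)=\eta_0^2/\eta^2-1$. By Lemma \ref{lem:model} and \eqref{eq:growth},
\begin{equation}\label{eq:D}
|D(z,w)|\le1+C|\phi'(z)||\phi'(\bar w)|\,,\qquad|D(z,\bar z)|\le Ce^{-L/2}(1-|z|)^{-10}\,.
\end{equation}
The values $D(z,0)$ describe the projection of the curve to its tangent line at $\phi(0)$. The square root in Theorem \ref{thm:main} comes from the following estimate for them.

\begin{lemma}\label{lem:offdiagonal}
If $x$ is real and $1-|x|\ge L^{-2}$, then
\[
|D(x,0)|\le C\bigl(1+|\phi'(x)|\bigr)\exp\bigl(-cL\sqrt{1-|x|}\,\bigr)\,.
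\]
\end{lemma}

\begin{proof}
We may assume that $x>0$. Write $x=2m/(1+m^2)$ with $0<m<1$, so that $1-m\ge\sqrt{1-x}\ge1/L$. Let $T(\zeta)=(m+\zeta)/(1+m\zeta)$, and consider
\[
E(\zeta)=D\bigl(T(\zeta),T(-\zeta)\bigr)\Bigl(\frac{1-m^2}{1-m\zeta}\Bigr)^{10}\,,\qquad|\zeta|\le\rho=\frac{1+m}2\,.
\]
Then $E(m)=D(x,0)$, and the last factor has modulus at most $2^{10}$. We have $d(T(\zeta),x)=d(T(-\zeta),0)=d(\zeta,m)$ and
\[
e^{d(\zeta,m)}\le\frac{2|1-m\zeta|}{\sqrt{(1-m^2)(1-|\zeta|^2)}}\le\frac{4|1-m\zeta|}{1-m^2}\,.
\]
Since $\sigma$ is $5$-Lipschitz, the first bound in \eqref{eq:D} gives $|E|\le C(1+|\phi'(x)|)$.

If $\zeta$ is purely imaginary, then $T(-\zeta)=\overline{T(\zeta)}$ and $1-|T(\zeta)|^2\ge(1-m)^2/4$. The second bound in \eqref{eq:D} then gives $|E(\zeta)|\le CL^{20}e^{-L/2}\le Ce^{-L/4}$. In the half-disk $|\zeta|<\rho$, $\Re\zeta>0$, the harmonic measure of the diameter at $m$ is
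\[
1-\frac4\pi\arctan\frac m\rho\ge\frac{1-m}\pi\,.
\]
The lemma follows from the two-constants theorem.
\end{proof}

\begin{lemma}\label{lem:key}
There is an absolute constant $C_0$ with the following property. If $0<\kappa\le1$, $k_\phi\le4(1-\kappa)$ in $\D$, and $\|\S\phi\|\le e^{-C_0/\sqrt\kappa}$, then $\phi$ is injective.
\end{lemma}

\begin{proof}
Put $L=C_0/\sqrt\kappa$, with $C_0\ge10$ to be chosen. As in \cite{cdo}, we use the convexity of
\[
U(z)=\bigl((1-|z|^2)|\phi'(z)|\bigr)^{-1/2}\,.
\]
Along $x=\tanh\tau$, a direct calculation gives
\[
\frac{U_{\tau\tau}}U=1-\frac{(1-x^2)^2}2\Bigl(\Re\S\phi+\frac12\Delta\sigma-\frac12\sigma_y^2\Bigr)
\ge1-\frac{s_\phi}2-\frac{k_\phi}4\ge0\,.
\]

Take two distinct points of $\D$. By an automorphism we may place them at $a\le0\le b$, in such a way that the minimum of $U$ over $[a,b]$ is attained at $0$. We may also assume that $|\phi'(0)|=1$. Since $U(0)=1$ and $U_x(0)=-\Re A$,
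\begin{equation}\label{eq:segment}
|\phi'(x)|\le\frac1{1-x^2}\quad\text{and}\quad x\Re A\le0\,,\qquad a\le x\le b\,.
\end{equation}
We will show that $f=\langle\phi,\phi'(0)\rangle$ separates $a$ and $b$. Note that
\[
f'(x)=\frac{1+D(x,0)}{(1-Ax)^2}\,,\qquad1\le|1-Ax|\le\frac52\,,\qquad a\le x\le b\,.
\]

Let $x_1=1-\kappa/100$, and let $I=[a,b]\cap[-x_1,x_1]=[a',b']$, an interval of length $|I|$. Then
\[
\Bigl|\int_I\frac{dx}{(1-Ax)^2}\Bigr|=\frac{|I|}{|1-Aa'|\,|1-Ab'|}\ge0.16\,|I|\,.
\]
Lemma \ref{lem:offdiagonal} applies on $I$. If $I\subset[-\frac12,\frac12]$, it gives $|D(x,0)|\le Ce^{-cC_0}$ there. If not, then $|I|\ge\frac12$, and by \eqref{eq:segment}
\[
\int_I|D(x,0)|\,dx\le C\int_{\kappa/100}^1e^{-cL\sqrt u}\,\frac{du}u\le C\int_{C_0/10}^\infty e^{-cu}\,\frac{du}u\,.
\]
In both cases, a large choice of $C_0$ ensures that
\begin{equation}\label{eq:middle}
|f(b')-f(a')|\ge0.15\,|I|\,.
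\end{equation}

If $I=[a,b]$ we are done. Otherwise $|I|\ge0.99$, and we must estimate the remaining ends. Suppose that $b>x_1=\tanh\tau_1$, so that $\Re A\le0$. We have $U^2=\eta/(1-x^2)$ and
\[
\frac{\eta_0(x)}{1-x^2}=1+(1-\beta+|A|^2)\sinh^2\tau-\Re A\,\sinh2\tau\,.
\]
Since $1-\beta\ge\kappa$ and $\sinh2\tau_1\ge99/\kappa$, Lemma \ref{lem:model} shows that
\[
(U^2)_\tau(\tau_1)\ge99-CL^{10}e^{-L/2}\ge50
\]
if $C_0$ is large. As $U$ lies above its tangent line at $\tau_1$,
\[
|f(b)-f(x_1)|\le\int_{x_1}^1|\phi'|\,dx=\int_{\tau_1}^\infty\frac{d\tau}{U^2}\le\frac1{U(\tau_1)U_\tau(\tau_1)}\le0.04\,.
\]
In the same way, $|f(a)-f(-x_1)|\le0.04$ if $a<-x_1$. Together with \eqref{eq:middle} this shows that $f(a)\ne f(b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\phi$ is not injective, that $tk_\phi\le2q(|z|)$, and that $\|\S\phi\|\le e^{-L}$, where $L$ exceeds a large absolute constant. Since $\delta<1$, it suffices to show that $\delta\le C_1/L^2$ with $C_1$ absolute.

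By Lemma \ref{lem:key} there is a point where $k_\phi>4(1-C_0^2/L^2)$. Let $T$ be an automorphism taking $0$ to this point, and let $\psi$ be a multiple of $\phi\circ T$ with $|\psi'(0)|=1$. We apply Lemma \ref{lem:model} to $\psi$. Then $\beta>1-C_0^2/L^2$, and on the disk $|z|\le\rho=1-L^{-2}$ the function $\eta-\eta_0$ and its first two derivatives are bounded by $L^{-2}$.

Evaluating $\eta>0$ at a point with $|z|=\rho$ and $Az=|A|\rho$ gives $(1-|A|\rho)^2\ge1-CL^{-2}$. Because $|A|\le3/2$, this forces $|A|\le CL^{-2}$. Hence
\[
\eta(z)\le1-|z|^2+CL^{-2}\,,\qquad|z|\le\rho\,.
\]
Next, $\eta^2\sigma_{z\bar z}=|\eta_z|^2-\eta\eta_{z\bar z}$, and the same expression formed with $\eta_0$ is identically $\beta$. Thus $\eta^2\sigma_{z\bar z}\ge1-CL^{-2}$ for $|z|\le\rho$. These two estimates yield
\[
\frac{k_\psi(z)}4\ge1-\frac{C_1}{L^2(1-|z|)}\,.
\]
If $C_1\ge1$, this also holds trivially for $|z|>\rho$.

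Given $x\in[0,1)$, choose $z$ with $|z|=x$ and $|T(z)|\ge x$. Then
\[
tk_\psi(z)=tk_\phi(T(z))\le2q(|T(z)|)\le2q(x)\,.
\]
Therefore $(1-x)\bigl(1-q(x)/(2t)\bigr)\le C_1/L^2$ for every $x$, as required. The last assertion of the theorem holds because \eqref{eq:criterion} implies $\|\S\phi\|\le2p(0)/M$.
\end{proof}

When $q\equiv1$ we have $\delta=1-1/(2t)$. So Theorem \ref{thm:main} and \eqref{eq:near34} together give the upper bound in Theorem \ref{thm:range}.

\begin{proof}[Proof of the first assertion of Theorem \ref{thm:dimension}]
Let $\|\S\phi\|\le e^{-L}$ with $L\ge1$. If $k_\phi\le1$ everywhere, then $s_\phi+\frac34k_\phi\le2$ and Theorem A applies. It is therefore enough to show that $L\le Cn$ whenever $k_\phi>1$ at some point. We may take that point to be $0$ and assume that $|\phi'(0)|=1$. Then $\beta>1/4$.

By \eqref{eq:D}, the function $D(u+iv,u-iv)$ is bounded by $C$ for complex $u,v$ with $|u|,|v|\le1/4$, and by $Ce^{-L/2}$ when $u$ and $v$ are also real. The two-constants theorem, used in each variable in turn, gives $|D(z,w)|\le Ce^{-cL}$ for $|z|,|w|\le1/8$. Put $\psi(z)=\phi\bigl(z/(1+Az)\bigr)$. Then, for a small absolute constant $r_0$,
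\[
\langle\psi'(z),\psi'(\bar w)\rangle
=\frac{1+D\bigl(\frac z{1+Az},\frac w{1+\bar Aw}\bigr)}{(1-\beta zw)^2}
=\frac1{(1-\beta zw)^2}+O(e^{-cL})
\]
when $|z|,|w|\le r_0$. Write $\psi'=\sum c_jz^j$. By Cauchy's estimates, each entry of the Gram matrix $(\langle c_j,c_l\rangle)_{0\le j,l\le n}$ differs by at most $Cr_0^{-2n}e^{-cL}$ from the corresponding entry of $\operatorname{diag}\bigl((j+1)\beta^j\bigr)$. But the Gram matrix of $n+1$ vectors in $\C^n$ is singular. Hence $4^{-n}\le C(n+1)r_0^{-2n}e^{-cL}$, and so $L\le Cn$.
\end{proof}

\section{Examples}\label{sec:examples}

We begin with the curve that is responsible for the threshold $\lambda/2$.

\bigskip
\noindent{\bf Example 1.} For $0<r<1$, Calabi's curve $\bigl((rz)^j/\sqrt j\,\bigr)_{j\ge1}$ in $\ell^2$ has
\[
|\phi'|=\frac r{1-r^2|z|^2}\,,\qquad\S\phi=0\,,\qquad K=-4\,,\qquad k_\phi\le4r^2\,.
\]
Its truncations to $\C^n$ converge with all derivatives on $\overline\D$. For large $n$ they satisfy the hypotheses of Theorem \ref{thm:main} with $p=(1-x^2)^{-2}$ and any fixed $t$ such that $1/2<t<1/(2r^2)$.

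On the other hand, every unit speed curve $\varphi$ on Calabi's surface has $S_1\varphi\ge|K|/4=1$. The Chuaqui--Gevirtz theorem separates the ends of an arc only if no nontrivial solution of $u''+\frac12(S_1\varphi)u=0$ has two zeros on it, a condition independent of the parametrization. Here it fails on every arc longer than $\pi\sqrt2$, while the intrinsic diameter is $2\artanh r$. So for $r>\tanh(\pi/\sqrt2)$ and large $n$, no choice of arcs proves injectivity by that method. In particular Theorem A does not apply, for any Nehari function.

\bigskip
\noindent{\bf Example 2.} We next construct a noninjective curve whose metric is extremely close to that of Example 1.

\begin{lemma}\label{lem:example}
For every $r<1$ close enough to $1$ there is a noninjective holomorphic curve $\phi:\D\to\C^n$ such that, with $\eps=\exp(-c/\sqrt{1-r}\,)$,
\[
n\le\frac C{\sqrt{1-r}}\log\frac1{1-r}\,,\qquad|\S\phi|\le\eps\,,\qquad
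|\phi'|^2|K|\le\frac{4r^2(1+\eps)}{(1-r^2|z|^2)^2}\,.
\]
\end{lemma}

\begin{proof}
Write $r=\tanh(\ell+1)$ and $L=\nu e^\ell$. The small absolute constant $\nu$ is fixed in Step 2, and $\ell$ is then taken large. Thus $L$ is comparable to $(1-r)^{-1/2}$. The aim is to approximate $\sec^2y$ by a positive combination of the functions $e^{-\xi y}$ with $0\ne\xi\in(\pi/\ell)\mathbb Z$.

Let $\Omega$ be the strip of points $w=x+iy$ with $|y|<\pi/2$. For $g$ analytic in $\Omega$ with period $2\ell$, and for $\xi\in(\pi/\ell)\mathbb Z$, put $\hat g(\xi)=\Re\int_{-\ell}^\ell g(x)e^{-i\xi x}\,dx$. Then
\begin{equation}\label{eq:fourier}
\Re g(iy)=\frac1{2\ell}\sum_\xi\hat g(\xi)e^{-\xi y}\,,
\end{equation}
locally uniformly for $|y|<\pi/2$. The Fourier transform of $\sech^2x$ is $\mu(\xi)=\pi\xi/\sinh(\pi\xi/2)$. Since $(\sinh u)/u\le\min\{e^{|u|},e^{u^2/6}\}$,
\begin{equation}\label{eq:mu}
\mu(0)=2\,,\qquad\mu(\xi)\ge2e^{-\pi|\xi|/2}\,,\qquad\mu(\xi)\ge2e^{-\xi^2/2}\,.
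\end{equation}
Our corrections will be made small on the imaginary axis by the periodic factor
\[
\chi(w)=\exp\Bigl(-L\sum_{j\in\mathbb Z}\sech(w-2j\ell)\Bigr)\,.
\]
Because $\Re\sech w>0$ in $\Omega$, we have there
\begin{equation}\label{eq:chi}
|\chi|\le1\,,\qquad|\chi(iy)|\le e^{-L}\,,\qquad|\chi(w+\ell)-1|\le C\nu e^{|x|}\,.
\end{equation}
For $|x|\le\ell-1$ the last bound comes from estimating the sum, and for larger $|x|$ it follows from the first bound and $L\ge1$.

\smallskip
\emph{Step 1: a periodic approximation.} Let $g_0(w)=\sum_j\sech^2(w-2j\ell)$, so that $\hat g_0=\mu$. The function $R=g_0-\sech^2w$ is $O(e^{-2\ell})$ for $|x|\le\ell$. Take a smooth cutoff $0\le\vartheta(x)\le1$ with $|\vartheta'|\le2$, supported in $(-\ell,\ell)$ and equal to $1$ for $|x|\le\ell-1$. If $\nu$ is small, then $|\chi|\ge1/2$ wherever $\vartheta'\ne0$. So $F=R\,\vartheta_{\bar w}/\chi$ is $O(e^{-2\ell})$ and vanishes outside two rectangles of area $\pi$. The periodic Cauchy transform
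\[
u(w)=\frac1{2\ell}\iint_\Omega F(\zeta)\cot\frac{\pi(w-\zeta)}{2\ell}\,dA(\zeta)
\]
satisfies $u_{\bar w}=F$ for $|x|\le\ell$. It is $O(e^{-2\ell})$, since its kernel is at most $C/\operatorname{dist}(w-\zeta,2\ell\mathbb Z)$ in modulus. Extend $\vartheta R$ periodically and set
\[
g_1=g_0-\vartheta R+\chi u\,.
\]
This function is periodic and analytic in $\Omega$. Also $g_1(iy)=\sec^2y+O(e^{-L})$ and $g_1-g_0=O(e^{-2\ell})$. Moving the path of integration toward $\partial\Omega$ and using \eqref{eq:mu}, we obtain
\begin{equation}\label{eq:g1}
|\hat g_1(\xi)-\mu(\xi)|\le C\ell e^{-2\ell}\mu(\xi)\,.
\end{equation}

\smallskip
\emph{Step 2: removing the constant term.} Let $G(w)=(4\pi)^{-1/2}e^{-w^2/4}$ and
\[
g_2(w)=\chi(w)\sum_jG(w-\ell-2j\ell)\,.
\]
Then $g_2(iy)=O(e^{-L})$ and $\hat g_2(\xi)=\pm\bigl(e^{-\xi^2}+B(\xi)\bigr)$, with the plus sign at $\xi=0$, where
\[
B(\xi)=\int_{-\infty}^\infty\bigl(\chi(x+\ell)-1\bigr)G(x)\cos\xi x\,dx\,.
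\]
By \eqref{eq:chi} we have $|B(\xi)-B(0)|\le C\nu\xi^2$, and moving the path of integration gives $|B(\xi)|\le C\nu\mu(\xi)$. Put $\xi_*=\min\{1,\xi^2\}$. Using \eqref{eq:mu}, we find
\[
\frac{|\hat g_2(\xi)|}{\hat g_2(0)}\le e^{-\xi^2}+\frac{|B(\xi)-B(0)e^{-\xi^2}|}{1+B(0)}
\le\bigl(e^{-\xi^2/2}+C\nu\xi_*\bigr)\frac{\mu(\xi)}2\,.
\]
Since $e^{-\xi^2/2}\le1-\xi_*/3$, we can fix $\nu$ so that the right side is at most $(1-\xi_*/4)\mu(\xi)/2$. Now let
\[
g=g_1-\frac{\hat g_1(0)}{\hat g_2(0)}\,g_2\,.
\]
Then $\hat g(0)=0$. For $\xi\ne0$ we have $\xi_*\ge\ell^{-2}$, so \eqref{eq:g1} shows that $\hat g(\xi)>0$ when $\ell$ is large. A long enough partial sum $h$ of \eqref{eq:fourier} is thus a positive combination of the required exponentials, and
\begin{equation}\label{eq:h}
|h(y)-\sec^2y|\le Ce^{-L}\,,\qquad|y|\le\frac\pi2-\frac{1-r}4\,.
\end{equation}

\smallskip
\emph{Step 3: reducing the number of terms.} Cover $J=\{|y|\le\frac\pi2-\frac{1-r}2\}$ by $O(\ell)$ intervals $|y-y_i|\le d_i/16$, where $y_i\in J$ and $d_i=\frac\pi2-|y_i|\ge cL^{-2}$. Consider the $O(L\ell)$ linear functionals given by the derivatives of order at most $L$ at the points $y_i$ and by the values at the points $y_i\pm d_i/2$. By Carath\'eodory's theorem for cones, there is a sum
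\[
h_1(y)=\sum_{j=1}^na_je^{-\xi_jy}\,,\qquad a_j>0\,,\quad n\le CL\ell\,,
\]
with exponents taken from those of $h$, on which these functionals have the same values as on $h$.

On the complex disk $|y-y_i|\le d_i/2$, both sums are bounded by $h(y_i-d_i/2)+h(y_i+d_i/2)\le Cd_i^{-2}$. By Schwarz's lemma, $|h-h_1|\le CL^44^{-L}$ for $|y-y_i|\le d_i/8$. On this smaller disk the function $E(y)=h_1(y)\cos^2y-1$ is bounded, and by \eqref{eq:h} it is $O(e^{-L})$ on the real diameter. The two-constants theorem and Cauchy's estimates show that $E$, $E'$ and $E''$ are $O(e^{-cL})$ on $J$.

\smallskip
\emph{Step 4: the curve.} With $\zeta=\artanh(rz)$, define
\[
\phi(z)=\bigl(\sqrt{a_j}\,e^{i\xi_j\zeta}/\xi_j\bigr)_{j=1}^n\,.
\]
It takes the same value at the two points of $\D$ where $\zeta=\pm\ell$. For $y=2\Im\zeta$ we have $\cos y=(1-r^2|z|^2)/|1-r^2z^2|$. Hence $y\in J$ and
\[
\sigma=\log\frac r{1-r^2|z|^2}+\frac12\log\bigl(1+E(y)\bigr)\,.
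\]
The first term is that of Example 1. Its derivatives of the first two orders, and those of $y$, are bounded in $\D$ by powers of $L$. So $\S\phi$ and $\Delta\sigma-4r^2(1-r^2|z|^2)^{-2}$ are $O(e^{-cL})$, with a smaller $c$. This proves the lemma.
\end{proof}

Taking $(1-r)^{-1/2}$ to be a small multiple of $n/\log n$, and adding zero components if necessary, we obtain the second assertion of Theorem \ref{thm:dimension}.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $\kappa>0$ be small, with $\kappa\ge\delta$ if $t>0$, and put $r=1-6\kappa$. We claim that
\begin{equation}\label{eq:admissible}
\frac{4tr^2}{(1-r^2x^2)^2}\le2(1-\kappa)p(x)\,,\qquad0\le x<1\,.
\end{equation}
We may assume that $t>0$. With $v=\kappa/(1-x)$, definition \eqref{eq:delta} gives $q(x)\ge2t(1-v)$. If $v\le1/2$, then
\[
\Bigl(\frac{1-r^2x^2}{r(1-x^2)}\Bigr)^2\ge\Bigl(1+\frac{1-r}{2(1-x)}\Bigr)^2\ge1+6v\ge\frac1{(1-v)^2}\,,
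\]
and \eqref{eq:admissible} follows because $v\ge\kappa$. If $v>1/2$, then $p(x)\ge p(1-2\kappa)\ge t/(16\kappa^2)$, while the left side of \eqref{eq:admissible} is at most $t/(1-r)^2=t/(36\kappa^2)$. This proves the claim.

For small $\kappa$, the curve of Lemma \ref{lem:example} has $\eps\le\kappa/2$. By \eqref{eq:admissible} it satisfies $t|\phi'|^2|K|\le(2-\kappa)p(|z|)$, and hence it satisfies \eqref{eq:criterion} for all $M\le p(0)\kappa/\eps$. Moreover $\kappa/\eps\ge e^{c/\sqrt\kappa}$. If $t>\lambda/2$, take $\kappa=\delta$. If $t\le\lambda/2$, let $\kappa\to0$.
\end{proof}

\bigskip
\noindent{\bf Example 3.} Near $t=3/4$ we use curves on the conic $z_1z_2=1$, as in \cite[Section 7]{cdo}. Let $\Theta$ be analytic and locally injective in the strip of points $\zeta=x+iy$ with $|y|<\pi/4$. Put $\phi=(e^{i\Theta},e^{-i\Theta})$, where $\zeta=\artanh z$. With $P=\sech^2(2\Im\Theta)$, the chain rule gives
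\[
s_\phi=\cos^22y\;\bigl|2+\S\Theta+\tfrac12(1-3P)\Theta'^2\bigr|\,,\qquad
k_\phi=2P|\Theta'|^2\cos^22y\,.
\]
For $9/16\le t<3/4$ let $\gamma=\sqrt{4t-2}\in[\frac12,1)$. Let $b$ be a small absolute constant, $a=b(1-\gamma)$, and $M=1/(1-a^2)$. Choose
\[
\Theta=\frac2\gamma\arctan\Bigl(\frac ba\tanh a\zeta\Bigr)\,,\qquad
\Theta'=\frac{2b/\gamma}{1+(1+b^2/a^2)\sinh^2a\zeta}\,.
\]
For $|y|\le1$ the last denominator has real part at least $1-2b^2$. So $\Theta'$ is analytic there, and $|\Theta'|\le8b$. The chain rule applied to $\tan(\gamma\Theta/2)$ gives $\S\Theta=-2a^2-\frac12\gamma^2\Theta'^2$. Thus $Ms_\phi+tk_\phi=Q\cos^22y$, where
\[
Q=\bigl|2+\tfrac M2(1-\gamma^2-3P)\Theta'^2\bigr|+2tP|\Theta'|^2\,.
\]
On the real axis, $Q=2-2t(M-1)\Theta'^2\le2$. Furthermore $Q$ is even in $y$, and Cauchy's estimates give $|Q_{yy}|\le Cb^2$ for $|y|<\pi/4$. So for small $b$,
\[
Q\le2+Cb^2y^2\le2\sec^22y\,,
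\]
and $\phi$ satisfies \eqref{eq:criterion} with $p=(1-x^2)^{-2}$. It is not injective, because $\Theta$ is odd and
\[
\lim_{x\to\infty}\Theta(x)=\frac2\gamma\Bigl(\frac\pi2-\arctan(1-\gamma)\Bigr)>\pi\,.
\]
Hence $\log M(t)\ge a^2\ge b^2(3-4t)^2/4$ for $9/16\le t<3/4$. Theorem \ref{thm:sharp} supplies the lower bound in Theorem \ref{thm:range} for $t$ near $1/2$. The intermediate values of $t$ are covered because $M(t)$ is nonincreasing. This completes the proof of Theorem \ref{thm:range}.

\end{document}
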